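\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath, amsfonts, amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\let\le\leqslant
\let\ge\geqslant
\let\epsilon\varepsilon
\let\phi\varphi

\renewcommand{\d}{\mathrm{d}}
\renewcommand{\Im}{\mathop{\mathrm{Im}}\nolimits}
\renewcommand{\Re}{\mathop{\mathrm{Re}}\nolimits}
\newcommand{\T}{\mathbb T^n}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dv}{div}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{claim}[proposition]{Claim}

\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\title[Conformally maximal metrics on higher-dimensional tori]
{Conformally maximal metrics for the first Laplace eigenvalue on
higher-dimensional tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

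\begin{document}

\begin{abstract}
We ask which flat \(n\)-tori maximize the first volume-normalized
Laplace eigenvalue in their conformal class. For \(n=2\) this happens exactly
when the shortest dual lattice vectors span the plane. For \(n\ge 3\) spanning
is known to be sufficient, and a single pair of shortest vectors is known to be
insufficient. We treat the intermediate cases. Local maximality is decided by
comparing the Perron root of an explicit matrix with \((n-1)/3\); only the case
of equality, which cannot occur for \(n=3\), is left open. For every \(n\ge 3\)
spanning is not necessary for global maximality: there are maximal flat metrics
whose first eigenvalue has multiplicity four. In dimension three, a flat torus
whose shortest vectors span a plane is maximal exactly down to a critical
thickness. Finally, for a nonempty open set of flat conformal classes in each
dimension \(n\ge 3\) we find all maximal metrics. They are non-flat and are
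induced by equivariant \(n\)-harmonic maps to \(\mathbb S^3\).
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Flat tori and the first conformal eigenvalue}

Let \((M,g)\) be a closed Riemannian manifold of dimension \(n\), and let
\(\lambda_1(g)\) be the first positive eigenvalue of its Laplacian. Put
\[
\bar\lambda_1(g):=\lambda_1(g)\Vol(g)^{2/n},\qquad
\Lambda_1([g]):=\sup_{\omega\in C^\infty(M)}\bar\lambda_1(e^{2\omega}g).
\]
We call \(g\) \textbf{maximal} if \(\bar\lambda_1(g)=\Lambda_1([g])\). Let
\(\mu_g\) denote the volume measure of \(g\) divided by its total mass. A
maximal metric \(g\) is \textbf{stably maximal} if \(\mu_{g_k}\to\mu_g\) weakly
for every sequence \(g_k\in[g]\) with \(\bar\lambda_1(g_k)\to\Lambda_1([g])\).

We take \(M=\T=\mathbb R^n/2\pi\mathbb Z^n\), with Haar probability measure
\(\d x\). An inner product \(A\) on covectors, written \(\xi\cdot\eta\), defines
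a flat metric \(g_A\), and every flat torus arises in this way. The
eigenfunctions of \(g_A\) are \(e_\xi:=e^{i\xi(x)}\), \(\xi\in\mathbb Z^n\),
with eigenvalues \(|\xi|^2\). We say that \(A\) is \textbf{normalized} if
\(\lambda_1(g_A)=1\). The \textbf{shortest vectors}
\(\pm\xi_1,\ldots,\pm\xi_s\) are then the elements of \(\mathbb Z^n\) of length
one. Their real span is denoted by \(V\), and \(A\) is \textbf{well-rounded} if
\(\dim V=n\).

Every \(g_A\) is a critical metric for \(\bar\lambda_1\) in its conformal
class~\cite{ElSI2003}, and the problem is to decide when it is maximal. For
\(n=2\), El~Soufi, Ilias, and Ros~\cite{ElSIR1996} proved maximality in the
well-rounded case and asked about the other tori. Karpukhin~\cite{Kar2025}
showed that none of the others is maximal, and Morozov~\cite{Mor2026} found
explicit better critical metrics in those classes. In higher dimensions,
maximality in the well-rounded case goes back to El~Soufi and
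Ilias~\cite{ElSI2003}; see also~\cite{LWX}. Narita~\cite{Nar2025} extended
Karpukhin's result by proving that \(g_A\) is not maximal if \(s=1\). For
\(n\ge 3\) this leaves the range \(2\le\dim V\le n-1\), which is the subject of
this paper.

\emph{From now on \(n\ge 3\).} Put
\[
\kappa:=\frac{n-1}3,\qquad
b(t):=\frac{1+(n-2)t^2}{1-4t^2},\qquad t_{ij}:=\xi_i\cdot\xi_j.
\]
For \(i\ne j\) we have \(|t_{ij}|\le\frac12\), because \(|\xi_i\pm\xi_j|\ge 1\).
If equality holds for some pair, put \(\beta(A):=+\infty\). Otherwise let
\(\beta(A)\) be the largest eigenvalue of the \(s\times s\) matrix \(B\) given
by
\[
B_{ii}=0,\qquad B_{ij}=b(t_{ij})\quad (i\ne j).
\]
Our first result is a criterion for local maximality.

\begin{theorem}\label{th:local}
Let \(A\) be normalized.
\begin{enumerate}[label=(\roman*)]
\item\label{it:unstable}
If \(\beta(A)<\kappa\), then there is an analytic deformation
\(g_\epsilon\in[g_A]\) of \(g_A\) such that
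\(\bar\lambda_1(g_\epsilon)>\bar\lambda_1(g_A)\) for all small \(\epsilon\ne0\).

\item\label{it:stable}
If \(\beta(A)>\kappa\), then \(\d x\) has a neighborhood \(\mathcal U\) in the
weak topology such that \(\bar\lambda_1(g)\le\bar\lambda_1(g_A)\) for all
\(g\in[g_A]\) with \(\mu_g\in\mathcal U\). Equality holds only for constant
multiples of \(g_A\).
\end{enumerate}
\end{theorem}

We turn to global maximality. Decompose \(\xi=\xi_V+\xi^\perp\) orthogonally
with respect to \(A\), and define \(A_\tau\), \(\tau>0\), by
\[
|\xi|_{A_\tau}^2=|\xi_V|^2+\tau^2|\xi^\perp|^2.
\]
As \(\tau\) grows, the torus becomes thinner in the directions along which the
first eigenfunctions are constant. Suppose that \(\dim V<n\). By Minkowski's
theorem, \(\lambda_1(g_{A_\tau})<1\) for small \(\tau\), so there is a least
\(\tau_0>0\) for which \(A_{\tau_0}\) is normalized. For \(\tau>\tau_0\) the
shortest vectors of \(A_\tau\) are those of \(A\), while \(A_{\tau_0}\) has an
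additional shortest vector outside \(V\).

\begin{theorem}\label{th:global}
Let \(A\) be normalized, \(\dim V<n\), and \(\beta(A)>\kappa\). Suppose that
\(A_{\tau_0}\) is well-rounded, which is automatic if \(\dim V=n-1\). Then there
exists \(\tau_*\in(\tau_0,+\infty)\) such that for \(\tau\ge\tau_0\)
\[
g_{A_\tau}\text{ is maximal}\quad\Longleftrightarrow\quad\tau\le\tau_*.
\]
For \(\tau\ge\tau_0\) close to \(\tau_0\) the metric \(g_{A_\tau}\) is stably
maximal, and up to scaling it is the only maximal metric in its class. For
\(\tau=\tau_*\) it is not stably maximal.
\end{theorem}

Note that \(\beta(A)=0\) if \(s=1\), and \(\beta(A)\ge 1\) if \(s\ge 2\). For
\(n=3\) we have \(\kappa=\frac23\). Together with Proposition~\ref{pr:wr} below,
the two theorems therefore cover every flat three-torus.

\begin{corollary}
Let \(n=3\). If \(\dim V=1\), then \(g_A\) is not a local maximizer. If
\(\dim V=3\), then it is maximal. If \(\dim V=2\), then every \(g_{A_\tau}\)
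with \(\tau>\tau_0\) is a strict local maximizer up to scaling, and it is
maximal exactly for \(\tau\) in a nonempty bounded interval \((\tau_0,\tau_*]\).
\end{corollary}

Next, \(b(t)>\kappa\) for \(|t|<\frac12\) is equivalent to \((7n-10)t^2>n-4\).
This holds in all dimensions once \(t^2\ge\frac17\). Choose \(A\) so that two
basis vectors of \(\mathbb Z^n\) have length one and inner product \(t\), where
\(\frac17\le t^2<\frac14\). Let the other basis vectors be orthogonal to these
and to each other, with a common length slightly greater than one.
Theorem~\ref{th:global} gives

\begin{corollary}\label{cor:four}
For every \(n\ge 3\) there is a stably maximal flat metric on \(\T\) with
\(s=2\) and \(\beta(A)>\kappa\). In particular, well-roundedness is necessary
for maximality only in dimension two.
\end{corollary}

Close to these tori we can also solve the maximization problem in the classes
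where the flat metric is not maximal. Write \(y_j:=\xi_j(x)\).

\begin{theorem}\label{th:nonflat}
Let \(A_0\) be normalized, with \(s=2\) and \(\beta(A_0)>\kappa\), and let
\(g_{A_0}\) be stably maximal. Let \(A\) be normalized and sufficiently close to
\(A_0\). Number the shortest vectors of \(A_0\) so that, with respect to \(A\),
\[
|\xi_1|=1,\qquad |\xi_2|^2=1+\delta,\qquad\xi_1\cdot\xi_2=t,
\]
and suppose that \(\delta>0\). Then there is an \(n\)-harmonic map
\(u\colon(\T,g_A)\to\mathbb S^3\) of the form
\begin{equation}\label{eq:ansatz}
u=\bigl(\cos\phi\,e^{i(y_1+\theta)},\ \sin\phi\,e^{i(y_2+\alpha)}\bigr),
\end{equation}
where \(\phi,\theta,\alpha\) are periodic functions of \(y_1\), such that the
metric \(|\d u|^2g_A\) is non-flat and maximal. Up to scaling and translations
it is the only maximal metric in \([g_A]\), and
\begin{equation}\label{eq:value}
\Lambda_1([g_A])=\Bigl(\int_{\T}|\d u|^n\,\d v_{g_A}\Bigr)^{2/n}
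=\bar\lambda_1(g_A)\Bigl(1+\frac{\kappa}{\kappa+b(t)}\,\delta+O(\delta^2)\Bigr).
\end{equation}
\end{theorem}

By Corollary~\ref{cor:four}, this applies to a nonempty open set of flat
conformal classes in each dimension \(n\ge3\). The form~\eqref{eq:ansatz},
including the phase \(\alpha\), is the one used by Morozov~\cite{Mor2026} for
harmonic maps of two-tori. For the relation between critical metrics and
\(n\)-harmonic maps see~\cite{KM2022}, and for the general existence theory
see~\cite{Vin2026}. We do not use that theory.

\subsection{The main technical results}

Write \(\av f:=\int_{\T}f\,\d x\). For \(g=e^{2\omega}g_A\) and a smooth map
\(u\) from \(\T\) to a unit sphere, put
\[
J(g):=\frac{\bar\lambda_1(g)}{\Vol(g_A)^{2/n}}
=\lambda_1(g)\av{e^{n\omega}}^{2/n},\qquad
E(u):=\av{|\d u|^n}.
\]
Norms are always taken with respect to \(A\). For normalized \(A\) we have
\(J(g_A)=1\). The upper bounds in our theorems combine two statements. The first
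one handles metrics whose volume is far from equidistributed.

\begin{proposition}\label{pr:wr}
If \(A\) is well-rounded, then \(g_A\) is stably maximal.
\end{proposition}

The second one handles the remaining metrics. It contains
Theorem~\ref{th:local}\ref{it:stable}, with a neighborhood that does not depend
on the thickness of the torus.

\begin{proposition}\label{pr:local}
Let \(A\) be normalized and \(\beta(A)>\kappa\). There is a weak neighborhood
\(\mathcal U\) of \(\d x\) such that the following holds for every inner product
\(A'\) with \(A'|_V=A|_V\). If \(g\in[g_{A'}]\) and \(\mu_g\in\mathcal U\), then
\(J(g)\le1\), with equality only if \(\mu_g=\d x\). If \(g_k\in[g_{A'}]\),
\(\mu_{g_k}\in\mathcal U\), and \(J(g_k)\to1\), then \(\mu_{g_k}\to\d x\).
\end{proposition}

The usual test maps for such bounds are the M\"obius images of a map by first
eigenfunctions. To reach the threshold \(\kappa\) we replace them by a family
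adapted to the lattice, which is constructed in Proposition~\ref{pr:direction}.

\subsection{Organization of the paper}

Sec.~\ref{sec:test} collects the facts about test maps and contains the proof of
Proposition~\ref{pr:wr}. Proposition~\ref{pr:local} is proved in
sec.~\ref{sec:stable} and Theorem~\ref{th:local}\ref{it:unstable} in
sec.~\ref{sec:unstable}. Theorems~\ref{th:global} and~\ref{th:nonflat} are
proved in sec.~\ref{sec:global} and~\ref{sec:nonflat}. The questions left open
are listed in sec.~\ref{sec:disc}.

\section{Test maps and well-rounded tori}\label{sec:test}

The following is the standard estimate of Hersch~\cite{Her1970}, Li and
Yau~\cite{LY1982}, and El~Soufi and Ilias~\cite{ElSI1986}, with its cases of
equality and near equality.

\begin{proposition}\label{pr:test}
Let \(g\in[g_A]\), and let \(u\) be a smooth map to a unit sphere with
\(\int u\,\d\mu_g=0\). Then \(J(g)\le E(u)^{2/n}\), and equality implies that
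\(g\) is a constant multiple of \(|\d u|^2g_A\). If \((g_k,u_k)\) is a sequence
of such pairs, \(|\d u_k|\to1\) uniformly, and \(J(g_k)\to1\), then
\(\mu_{g_k}\to\d x\).
\end{proposition}

\begin{proof}
Scale \(g=e^{2\omega}g_A\) so that \(m:=e^{n\omega}\) has mean one, and put
\(q:=\frac{n-2}n\in(0,1)\). Test \(\lambda_1\) with the components of \(u\), sum
over the components, and apply H\"older's inequality:
\[
J(g)=\lambda_1(g)\le\av{m^q|\d u|^2}\le E(u)^{2/n}.
\]
Equality in the last step forces \(m\) to be proportional to \(|\d u|^n\). For
the sequence, the same chain gives \(\av{m_k^q}\to1\), that is,
\[
\av{1+q(m_k-1)-m_k^q}\to0.
\]
The integrand is nonnegative. By strict concavity of \(m\mapsto m^q\), it is at
least \(c_\epsilon|m_k-1|\) where \(|m_k-1|\ge\epsilon\), with
\(c_\epsilon>0\). Hence \(m_k\to1\) in \(L^1\).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:wr}]
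Normalize \(A\) and let \(\xi_1,\ldots,\xi_n\) be linearly independent shortest
vectors. The covering \(x\mapsto y=(y_1,\ldots,y_n)\) preserves Haar measure.
The map
\[
\Phi:=n^{-1/2}(e^{iy_1},\ldots,e^{iy_n})\colon\T\to\mathbb S^{2n-1}
\]
satisfies \(|\d\Phi|=1\). Let \(g\in[g_A]\). The measure \(\Phi_*\mu_g\) has no
atoms, so by Hersch's lemma~\cite{Her1970,LY1982} there is a M\"obius
transformation \(\gamma\) with \(\int\gamma\circ\Phi\,\d\mu_g=0\). We have
\[
|\d(\gamma\circ\Phi)|=\ell^{-1},\qquad\ell:=\cosh r+f\sinh r,
\]
where \(r\ge0\) and \(f\) is the component of \(\Phi\) along some unit vector
\(v\in\mathbb R^{2n}\).

Put \(I(r,v):=\av{\ell^{-n}}\). We show that \(I\) strictly decreases in \(r\);
this is the computation for minimal submanifolds from~\cite{ElSI1986}. Let
\(\nabla\) be the Euclidean gradient in the variables \(y\). Since
\(\sum_j\partial_{y_j}^2f=-f\), integration by parts gives
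\[
\av{f\ell^{-n}}=-n\sinh r\,\av{|\nabla f|^2\ell^{-n-1}}.
\]
Using \(\partial_r\ell=(1-f^2)\sinh r+f\ell\), we get
\[
\partial_rI=-n\sinh r\,\av{(1-f^2-n|\nabla f|^2)\ell^{-n-1}}.
\]
The vectors \(\Phi\) and \(\sqrt n\,\partial_{y_j}\Phi\) are orthonormal, so
\(1-f^2-n|\nabla f|^2\ge0\). Moreover,
\(\av{f^2}=\av{|\nabla f|^2}=\frac1{2n}\), so this function has mean
\(\frac{n-1}{2n}>0\). Thus \(\partial_rI<0\) for \(r>0\).

By Proposition~\ref{pr:test}, \(J(g)\le I(r,v)^{2/n}\le I(0,v)^{2/n}=1\). For
\(r\ge r_0>0\) we have \(I(r,v)\le\max_vI(r_0,v)<1\). Therefore \(r\to0\) along
any maximizing sequence, and the last part of Proposition~\ref{pr:test} applies.
\end{proof}

We will compare different conformal classes. The Rayleigh quotient of
\(e^{2\omega}g_A\) is
\(\av{e^{(n-2)\omega}|\d f|_A^2}/\av{e^{n\omega}f^2}\), and its normalized
volume measure does not depend on \(A\). Hence
\begin{equation}\label{eq:compare}
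A'\le CA\quad\Longrightarrow\quad
J(e^{2\omega}g_{A'})\le C\,J(e^{2\omega}g_A)\quad\text{for all }\omega.
\end{equation}

\begin{proposition}\label{pr:far}
Let \(A_0\) be normalized, let \(g_{A_0}\) be stably maximal, and let
\(\mathcal U\) be a weak neighborhood of \(\d x\). There is \(c>0\) such that
\(J(g)\le1-c\) whenever \(A\) is sufficiently close to \(A_0\), \(g\in[g_A]\),
and \(\mu_g\notin\mathcal U\).
\end{proposition}

\begin{proof}
For \(A=A_0\) this restates stable maximality. The general case follows
from~\eqref{eq:compare}, with a smaller \(c\).
\end{proof}

For measures close to \(\d x\) we use the following substitute for Hersch's
lemma.

\begin{proposition}\label{pr:degree}
Let \(u_z\in C(\T,\mathbb C^k)\) depend continuously on \(z\in\mathbb C^k\) near
\(0\), and suppose that
\[
\av{u_z}=(c_1\bar z_1,\ldots,c_k\bar z_k)+O(|z|^2),\qquad c_1\cdots c_k\ne0.
\]
For every small \(r>0\) there are \(\epsilon>0\) and a weak neighborhood
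\(\mathcal U\) of \(\d x\) with the following property. If \(v_z\),
\(|z|\le r\), is a continuous family with \(\|v_z-u_z\|_\infty<\epsilon\) and
\(\mu\in\mathcal U\) is a probability measure, then \(\int v_z\,\d\mu=0\) for
some \(z\) with \(|z|<r\).
\end{proposition}

\begin{proof}
For small \(r\), the map \(z\mapsto\av{u_z}\) has nonzero degree on the sphere
\(|z|=r\), and its norm there exceeds some \(2\epsilon>0\). The set
\(\{u_z:|z|=r\}\) is compact in \(C(\T,\mathbb C^k)\). Hence the condition
\(\max_{|z|=r}|\int u_z\,\d\mu-\av{u_z}|<\epsilon\) defines a weak neighborhood
\(\mathcal U\) of \(\d x\). For \(\mu\in\mathcal U\) the linear homotopy between
\(\av{u_z}\) and \(\int v_z\,\d\mu\) does not vanish on the sphere. So the
latter map has nonzero degree and has a zero in the ball.
\end{proof}

\section{Local maximality}\label{sec:stable}

In this section we prove Proposition~\ref{pr:local}. Put \(N:=n-2\). Take
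shortest vectors \(\xi_1,\ldots,\xi_k\) from distinct pairs and weights
\(p_i>0\) with \(\sum p_i=1\). For small real functions \(h_i,\theta_i\) with
\(\sum p_ih_i=0\), consider the map \(u\colon\T\to\mathbb S^{2k-1}\) with
components
\begin{equation}\label{eq:family}
u_l=r_l\,e^{i(y_l+\theta_l)},\qquad
r_l:=\frac{\sqrt{p_l}\,(1+h_l)}{\sqrt{1+\sum p_ih_i^2}}.
\end{equation}
Since \(\sum r_i^2|\xi_i|^2=1\), we have
\[
|\d u|^2=1+\sum_i\bigl(|\d r_i|^2+
r_i^2(2\xi_i\cdot\d\theta_i+|\d\theta_i|^2)\bigr).
\]
Here \(r_i^2=p_i(1+2h_i)\) up to quadratic terms, and the terms linear in
\(\theta\) have mean zero. It follows that
\(E(u)=1+\frac n2Q(h,\theta)+O(\|(h,\theta)\|_{C^1}^3)\), where
\begin{equation}\label{eq:Q}
Q(h,\theta)=\Bigl\langle\sum_ip_i\bigl(|\d h_i|^2+|\d\theta_i|^2+
4h_i\,\xi_i\cdot\d\theta_i\bigr)+
N\Bigl(\sum_ip_i\,\xi_i\cdot\d\theta_i\Bigr)^2\Bigr\rangle.
\end{equation}

Fix \(j\), vectors \(H,\Theta\in\mathbb R^k\) with \(\sum p_iH_i=0\), and
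\(z_j\in\mathbb C\). For the variation
\begin{equation}\label{eq:mode}
h=H\Re(z_je^{iy_j}),\qquad\theta=\Theta\Im(z_je^{iy_j})
\end{equation}
we get \(Q=\frac12q_j|z_j|^2\), where, with \(t_{jj}=1\),
\[
q_j:=\sum_ip_i(H_i^2+\Theta_i^2+4t_{ij}H_i\Theta_i)+
N\Bigl(\sum_ip_it_{ij}\Theta_i\Bigr)^2.
\]
To first order, this variation changes only the \(j\)-th component of \(\av u\),
by the amount
\begin{equation}\label{eq:mean}
\tfrac12\sqrt{p_j}\,(H_j-\Theta_j)\,\bar z_j.
\end{equation}
So we look for variations with \(q_j<0\) and \(H_j\ne\Theta_j\).

\begin{proposition}\label{pr:direction}
Suppose that \(|t_{ij}|<\frac12\) for \(i\ne j\). Put
\(\rho:=p_j^{-1}\sum_{i\ne j}p_ib(t_{ij})\) and
\[
H_j:=-\rho,\quad\Theta_j:=\frac{1+\rho}2,\qquad
H_i:=b(t_{ij}),\quad\Theta_i:=-\frac{(n+2)t_{ij}}{2(1-4t_{ij}^2)}\quad(i\ne j).
\]
Then \(\sum p_iH_i=0\), \(H_j\ne\Theta_j\), and
\(q_j=\frac34p_j(1+\rho)(\kappa-\rho)\).
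\end{proposition}

\begin{proof}
The first two assertions are immediate. Direct substitution gives
\[
H_i+2t_{ij}\Theta_i=1\quad\text{for all }i,\qquad
\Theta_i+2t_{ij}H_i=-\tfrac N2t_{ij}\quad\text{for }i\ne j.
\]
The first identity yields \(\sum p_it_{ij}\Theta_i=\frac12\). For \(i\ne j\) the
two identities yield
\[
H_i^2+\Theta_i^2+4t_{ij}H_i\Theta_i=H_i-\tfrac N2t_{ij}\Theta_i
=H_i-\tfrac N4(1-H_i).
\]
For \(i=j\) the left-hand side equals \(\frac14(1-6\rho-3\rho^2)\). Since
\(\sum_{i\ne j}p_iH_i=p_j\rho\), we obtain
\[
4q_j=(N+4)p_j\rho-N(1-p_j)+p_j(1-6\rho-3\rho^2)+N
=p_j(1+\rho)(N+1-3\rho).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:local}]
We first choose \(k\) and \(p\), and then for each \(j\le k\) a
variation~\eqref{eq:mode} with \(q_j<0\) and \(H_j\ne\Theta_j\).

\textit{Case 1: \(\beta(A)<+\infty\).} Take \(k=s\), and let \(p\) be the
positive Perron eigenvector of \(B\) with \(\sum p_i=1\). Then
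\(\rho=\beta(A)>\kappa\) for every \(j\), and Proposition~\ref{pr:direction}
provides the variations.

\textit{Case 2: \(\beta(A)=+\infty\).} After renumbering and a change of sign,
\(t_{12}=\frac12\). Take \(k=2\) and \(p_1=p_2=\frac12\). For
\(\{i,j\}=\{1,2\}\) put \(H_j=-1\), \(\Theta_j=\frac12\), \(H_i=1\),
\(\Theta_i=-1\). Then \(q_j=-\frac38\).

In both cases let \(u_z\), \(z\in\mathbb C^k\), be the map~\eqref{eq:family}
given by the sum of the \(k\) variations. Distinct Fourier modes are
\(Q\)-orthogonal, so for some \(c,r>0\)
\[
E(u_z)=1+\frac n4\sum_jq_j|z_j|^2+O(|z|^3)\le1-c|z|^2,\qquad|z|\le r.
\]
The maps \(u_z\) depend only on \(y_1,\ldots,y_k\), so \(|\d u_z|\) is the same
for \(A\) and \(A'\). By~\eqref{eq:mean}, after decreasing \(r\),
Proposition~\ref{pr:degree} applies to this family and gives a neighborhood
\(\mathcal U\).

Let \(g\in[g_{A'}]\) and \(\mu_g\in\mathcal U\). Then \(\int u_z\,\d\mu_g=0\)
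for some \(|z|<r\), and Proposition~\ref{pr:test} gives
\(J(g)\le(1-c|z|^2)^{2/n}\le 1\). If \(J(g)=1\), then \(z=0\), and if
\(J(g_k)\to1\), then \(z\to0\). Since \(|\d u_0|=1\), the remaining assertions
also follow from Proposition~\ref{pr:test}.
\end{proof}

\section{Deformations increasing the first eigenvalue}\label{sec:unstable}

In this section we prove Theorem~\ref{th:local}\ref{it:unstable}. As
in~\cite{Kar2025,Nar2025}, we use second order perturbation theory. The new
point is that all \(2s\) branches of the eigenvalue have to move up together.
This is possible because the hypothesis excludes short additive relations.

\begin{claim}\label{cl:relations}
Let \(\beta(A)<\kappa\). Then no three shortest vectors sum to zero. If four
shortest vectors sum to zero, then they form two pairs of opposite vectors.
\end{claim}

\begin{proof}
Three unit vectors with zero sum have inner products \(-\frac12\), which would
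give \(\beta(A)=+\infty\). Consider four shortest vectors with zero sum. If two
of them are equal or opposite, then the four form two opposite pairs. Otherwise
they define a \(4\times4\) principal submatrix of \(B\). The inner products of
any one of them with the other three sum to \(-1\), so the squares of these
products sum to at least \(\frac13\). Since \(b(t)\ge1+Nt^2\) for
\(|t|<\frac12\), every row sum of the submatrix is at least
\(3+\frac N3>\kappa\). Then \(\beta(A)>\kappa\), a contradiction.
\end{proof}

Let \(p\) be a positive eigenvector of \(B\) with eigenvalue \(\beta(A)\). Put
\[
g_\epsilon:=e^{2\omega}g_A,\qquad
\omega:=\epsilon\omega_1+\epsilon^2\omega_2,\qquad
\omega_1:=2\sum_j\sqrt{p_j}\cos y_j,
\]
where \(\omega_2\) is a real trigonometric polynomial of mean zero, chosen
below. The numbers \(\lambda_l(g_\epsilon)-1\) are the eigenvalues of the
Hermitian form
\[
\av{e^{N\omega}|\d f|^2-e^{n\omega}|f|^2}
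=P_0+\epsilon P_1+\epsilon^2P_2+O(\epsilon^3)
\]
relative to \(\av{e^{n\omega}|f|^2}\). The kernel \(\mathcal E\) of \(P_0\) is
spanned by the \(e_\xi\) with \(\xi\) shortest. Let \(\xi\) be shortest,
\(\eta=\pm\xi_j\), and \(t=\xi\cdot\eta\). Then
\[
P_1(e_\xi,e_{\xi+\eta})=(Nt-2)\sqrt{p_j},\qquad
P_0(e_{\xi+\eta},e_{\xi+\eta})=1+2t,
\]
and \(P_1(e_\xi,e_\zeta)=0\) for all other frequencies \(\zeta\). By
Claim~\ref{cl:relations}, \(P_1\) vanishes on \(\mathcal E\). Taking the Schur
complement, we see that the \(2s\) eigenvalues of \(g_\epsilon\) close to \(1\)
are \(1+\epsilon^2\nu+o(\epsilon^2)\), where \(\nu\) runs over the eigenvalues
of
\[
R:=(P_2-P_1P_0^{-1}P_1)|_{\mathcal E}.
\]
Here \(P_0\) is inverted on \(\mathcal E^\perp\), which includes the constants.

We choose \(\omega_2\) so that \(R\) is diagonal. Let \(R^0\) be the form
obtained for \(\omega_2=0\). Then
\[
R(e_\xi,e_{\xi'})=R^0(e_\xi,e_{\xi'})-
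(n-N\xi\cdot\xi')\,\widehat\omega_2(\xi'-\xi),\qquad n-N\xi\cdot\xi'\ge2.
\]
By Claim~\ref{cl:relations}, a nonzero difference \(\xi'-\xi\) of shortest
vectors arises only from the ordered pairs \((\xi,\xi')\) and \((-\xi',-\xi)\).
Since \(R^0\) is the Hermitian extension of a real form, its entries at these
two pairs agree, and they are conjugate to its entry at \((-\xi,-\xi')\). Hence
the formula
\[
\widehat\omega_2(\xi'-\xi):=\frac{R^0(e_\xi,e_{\xi'})}{n-N\xi\cdot\xi'},
\qquad\xi\ne\xi',
\]
with all other coefficients zero, defines a real function \(\omega_2\) for which
\(R\) is diagonal.

Since \(\av{\omega_1^2}=2\sum p_j\), the diagonal entry of \(R\) at \(\pm\xi_i\)
is
\[
\nu_i=\sum_jp_j\Bigl(N^2-n^2-\frac{(Nt_{ij}-2)^2}{1+2t_{ij}}-
\frac{(Nt_{ij}+2)^2}{1-2t_{ij}}\Bigr),
\]
and \(\av{e^{n\omega}}^{2/n}=1+2n\epsilon^2\sum p_j+O(\epsilon^3)\). We have
\(N^2-n^2+2n=-2N\) and
\[
2N+\frac{(Nt-2)^2}{1+2t}+\frac{(Nt+2)^2}{1-2t}=2(n+2)b(t),\qquad
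b(1)=-\kappa.
\]
Therefore
\[
\nu_i+2n\sum_jp_j=2(n+2)\bigl(\kappa p_i-(Bp)_i\bigr)
=2(n+2)(\kappa-\beta(A))p_i,
\]
and
\[
J(g_\epsilon)=1+2(n+2)(\kappa-\beta(A))(\min_ip_i)\,\epsilon^2+o(\epsilon^2)>1
\]
for small \(\epsilon\ne0\). This completes the proof of
Theorem~\ref{th:local}.\qed

\section{The critical thickness}\label{sec:global}

\begin{proof}[Proof of Theorem~\ref{th:global}]
Let \(\mathcal U\) be given by Proposition~\ref{pr:local}. It serves for all
\(A_\tau\) at once, because these inner products agree on \(V\). By
Proposition~\ref{pr:wr}, the metric \(g_{A_{\tau_0}}\) is stably maximal. Let
\(\tau\ge\tau_0\) be close to \(\tau_0\) and let \(g\in[g_{A_\tau}]\). If
\(\mu_g\notin\mathcal U\), then \(J(g)\le1-c\) by Proposition~\ref{pr:far}. If
\(\mu_g\in\mathcal U\), then Proposition~\ref{pr:local} applies. Since
\(J(g_{A_\tau})=1\), the flat metric is stably maximal, and it is the only
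maximal metric up to scaling.

Put \(M(\tau):=\sup\{J(g):g\in[g_{A_\tau}]\}\). By~\eqref{eq:compare}, the
function \(M\) is continuous and nondecreasing, and we have just shown that
\(M=1\) on a right neighborhood of \(\tau_0\). By~\cite[Theorem~A]{CElS2003},
every conformal class on a closed \(n\)-manifold satisfies
\(\Lambda_1\ge n\Vol(\mathbb S^n)^{2/n}\). Since \(\Vol(g_{A_\tau})\to0\) as
\(\tau\to+\infty\), it follows that \(M(\tau)\to+\infty\). Hence
\[
\{\tau\ge\tau_0:M(\tau)=1\}=[\tau_0,\tau_*],\qquad\tau_0<\tau_*<+\infty.
\]

Finally, let \(\tau_k\) decrease strictly to \(\tau_*\), and choose \(\omega_k\)
with \(J(e^{2\omega_k}g_{A_{\tau_k}})>1\). By Proposition~\ref{pr:local}, the
corresponding volume measures lie outside \(\mathcal U\). By~\eqref{eq:compare},
the metrics \(e^{2\omega_k}g_{A_{\tau_*}}\) form a maximizing sequence. They
have the same normalized volume measures, so \(g_{A_{\tau_*}}\) is not stably
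maximal.
\end{proof}

\section{Non-flat maximal metrics}\label{sec:nonflat}

In this section we prove Theorem~\ref{th:nonflat}. We first construct the
\(n\)-harmonic map. We then include it in a family of test maps on which it
maximizes the energy.

\subsection{The equivariant \texorpdfstring{\(n\)}{n}-harmonic map}

If \(\phi,\theta,\alpha\) are \(2\pi\)-periodic functions of \(y_1\), then the
map~\eqref{eq:ansatz} satisfies
\begin{equation}\label{eq:density}
|\d u|^2=(\phi')^2+(1+\theta')^2\cos^2\phi+
\bigl((t+\alpha')^2+1+\delta-t^2\bigr)\sin^2\phi.
\end{equation}
Thus \(A\) enters only through \((\delta,t)\). This pair is close to the pair
\((0,t_0)\) of \(A_0\), and \(|t_0|<\frac12\) because \(s=2\). Define
\(\phi_*=\phi_*(t)\in(0,\frac\pi2)\) by
\[
\tan^2\phi_*=\kappa/b(t).
\]
Write \(\phi=\phi_0+a\cos y_1+\psi\). Let \(W\) be the space of triples
\((\psi,\theta,\alpha)\) of class \(H^2\) in which \(\psi\) is even and
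orthogonal to \(1\) and \(\cos y_1\), while \(\theta\) and \(\alpha\) are odd.
For \(a=0\) the zero triple is a critical point of \(E\) on \(W\), since the
Euler--Lagrange expressions are then constant.

For \(\delta=0\) we read off the second variation from~\eqref{eq:Q}, with
\(p=(\cos^2\phi_0,\sin^2\phi_0)\). For \(c\in\mathbb R\), \(X\in\mathbb R^2\),
and \(j\ge1\), the variation
\[
\dot\phi=c\cos jy_1,\qquad
(\dot\theta\cos\phi_0,\dot\alpha\sin\phi_0)=X\sin jy_1
\]
has \(h=(-\tan\phi_0,\cot\phi_0)\dot\phi\), and
\begin{equation}\label{eq:block}
2Q=j^2\bigl(c^2+|X|^2+N(v\cdot X)^2\bigr)+4jc\,w\cdot X.
\end{equation}
Here the products are Euclidean, \(v:=(\cos\phi_0,t\sin\phi_0)\), and
\(w:=(-\sin\phi_0,t\cos\phi_0)\). Since \(|w|<1\), the
expression~\eqref{eq:block} is at least \((1-|w|)j^2(c^2+|X|^2)\) when
\(j\ge2\), and also when \(j=1\) and \(c=0\). So the linearized Euler--Lagrange
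operator, followed by the projection onto the \(L^2\)-closure of \(W\), is an
isomorphism from \(W\) onto that closure.

By the analytic implicit function theorem, for \((\phi_0,a,\delta,t)\) near
\((\phi_*(t_0),0,0,t_0)\) the energy has a unique small critical point in \(W\).
It depends analytically on the parameters and vanishes for \(a=0\). Denote the
resulting triple \((\phi,\theta,\alpha)\) by \(Y_{\phi_0,a}\). The shift
\(y_1\mapsto y_1+\pi\) changes the sign of \(a\). Hence the energy of
\(Y_{\phi_0,a}\) is an analytic function \(F(\phi_0,\sigma)\) of \(\phi_0\),
\(\sigma:=a^2\), and the suppressed parameters \(\delta,t\). Clearly,
\begin{equation}\label{eq:F0}
F(\phi_0,0)=(1+\delta\sin^2\phi_0)^{n/2}.
\end{equation}

For \(\delta=0\), the derivative \(F_\sigma(\phi_0,0)\) is \(\frac n4\) times
the minimum over \(X\) of~\eqref{eq:block} with \(j=c=1\). Using
\(|v|^2|w|^2-(v\cdot w)^2=t^2\), we find
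\begin{equation}\label{eq:Fsigma}
F_\sigma(\phi_0,0)=\frac n4\Bigl(1-4\,\frac{|w|^2+Nt^2}{1+N|v|^2}\Bigr)
=\frac{3n(1-4t^2)}{4(1+N|v|^2)}
\bigl(\kappa\cos^2\phi_0-b(t)\sin^2\phi_0\bigr).
\end{equation}
Thus for \(\delta=0\) the point \((\phi_*,0)\) is critical for \(F\), and at
this point
\begin{equation}\label{eq:hess}
F_{\phi_0\phi_0}=0,\qquad F_{\phi_0\sigma}<0.
\end{equation}
The critical point is nondegenerate, so it continues analytically to a critical
point \((\phi_\delta,\sigma_\delta)\) for small \(\delta\). Differentiating the
equation \(F_{\phi_0}=0\) in \(\delta\) and using~\eqref{eq:F0}
and~\eqref{eq:hess}, we get
\[
\partial_\delta\sigma_\delta\big|_{\delta=0}
=-\frac{n\sin2\phi_*}{2F_{\phi_0\sigma}}>0.
\]
Therefore \(\sigma_\delta>0\) for small \(\delta>0\). Let \(u\) be the
map~\eqref{eq:ansatz} given by \(Y_{\phi_\delta,\sqrt{\sigma_\delta}}\).

The energy of \(u\) is stationary under all even variations of \(\phi\) and all
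odd variations of \(\theta,\alpha\). The Euler--Lagrange expressions have these
same parities, so they vanish. In particular, \(u\) is smooth, since it solves a
regular system of ordinary differential equations. As \(0<\phi<\frac\pi2\), any
nearby map \(\T\to\mathbb S^3\) has the form~\eqref{eq:ansatz} with
\(\phi,\theta,\alpha\) functions on \(\T\). On functions of \(y_1\) the full
Euler--Lagrange system reduces to the one just solved. Hence
\[
-\dv(|\d u|^{n-2}\d u)=|\d u|^nu.
\]

This equation says that the four real components of \(u\) are eigenfunctions of
\(g_*:=|\d u|^2g_A\) with eigenvalue \(1\). They are linearly independent, being
close to the first eigenfunctions of \(g_{A_0}\). The metric \(g_*\) is
\(C^0\)-close to \(g_{A_0}\) and \(\lambda_5(g_{A_0})>1\), so
\(\lambda_5(g_*)>1\). Consequently,
\[
\lambda_1(g_*)=\ldots=\lambda_4(g_*)=1,\qquad J(g_*)=E(u)^{2/n}.
\]
The flat metrics in \([g_A]\) are the constant multiples of \(g_A\), and for
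\(\delta>0\) their first eigenvalue has multiplicity two. So \(g_*\) is not
flat. Finally, since \((\phi_\delta,\sigma_\delta)\) is critical,
\eqref{eq:F0} gives
\begin{equation}\label{eq:Eu}
E(u)=1+\frac n2\,\delta\sin^2\phi_*+O(\delta^2),\qquad
\sin^2\phi_*=\frac{\kappa}{\kappa+b(t)}.
\end{equation}

\subsection{Maximality and uniqueness}

By~\eqref{eq:hess} we can fix \(K>0\) so large that
\[
K^2F_{\phi_0\phi_0}+2KF_{\phi_0\sigma}+F_{\sigma\sigma}<0
\]
at the point \((\phi_*(t_0),0)\) for \(A=A_0\). Put
\(\phi_0(\sigma):=\phi_\delta+K(\sigma-\sigma_\delta)\). The function
\(\sigma\mapsto F(\phi_0(\sigma),\sigma)\) has a critical point at
\(\sigma_\delta\), and it is uniformly concave near \(0\) for \(A\) near
\(A_0\). So there are \(c,r>0\), independent of such \(A\), for which
\begin{equation}\label{eq:concave}
F(\phi_0(\sigma),\sigma)\le E(u)-c(\sigma-\sigma_\delta)^2,\qquad
0\le\sigma\le r^2.
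\end{equation}

We now define maps \(u_z\) of the form~\eqref{eq:ansatz} for small
\(z=(z_1,z_2)\in\mathbb C^2\). Write \(z_1=ae^{i\chi}\) with \(a\ge0\), and set
\[
(\phi,\theta,\alpha):=Y_{\phi_0(a^2),a}(y_1+\chi)+
\bigl(H_2\tan\phi_*\Re(z_2e^{iy_2}),\
\Theta_1\Im(z_2e^{iy_2}),\ \Theta_2\Im(z_2e^{iy_2})\bigr).
\]
Here \(\phi_*=\phi_*(t_0)\), and \((H,\Theta)\) is given by
Proposition~\ref{pr:direction} for \(A_0\), with \(j=2\) and
\(p=(\cos^2\phi_*,\sin^2\phi_*)\). Since \(Y_{\phi_0,0}\) is constant, the map
\(u_z\) is well defined at \(z_1=0\). It depends continuously on \((z,A)\) in
the \(C^1\) topology.

The parameter of Proposition~\ref{pr:direction} is now
\[
\rho=b(t_0)\cot^2\phi_*=b(t_0)^2/\kappa>\kappa,
\]
because \(b(t_0)=\beta(A_0)>\kappa\). Hence the Hessian of \(E(u_z)\) in \(z_2\)
is negative definite at \(z=0\), \(A=A_0\), and by continuity also nearby.
Translations in \(y_2\) show that \(E(u_z)\) is invariant under rotations of
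\(z_2\), so its gradient in \(z_2\) vanishes whenever \(z_2=0\). Combining this
with~\eqref{eq:concave} and decreasing \(c\) and \(r\), we obtain
\begin{equation}\label{eq:top}
E(u_z)\le E(u)-c(|z_1|^2-\sigma_\delta)^2-c|z_2|^2,\qquad|z|\le r.
\end{equation}

Next we check the hypothesis of Proposition~\ref{pr:degree} for \(A=A_0\). The
derivative of \(Y_{\phi_*,a}\) at \(a=0\) is the unique minimizer
of~\eqref{eq:block} with \(j=c=1\), and the minimum is zero
by~\eqref{eq:Fsigma}. The variation of Proposition~\ref{pr:direction} with
\(j=1\) has \(\rho=b(t_0)\tan^2\phi_*=\kappa\), so it has \(q_1=0\) and
\(H_1\ne0\). The two variations are therefore proportional.
Now~\eqref{eq:mean} gives
\[
\av{u_z}=(c_1\bar z_1,c_2\bar z_2)+O(|z|^2),\qquad c_1c_2\ne0.
\]
Decrease \(r\) once more, let \(\mathcal U\) be given by
Proposition~\ref{pr:degree}, and take \(A\) close enough to \(A_0\).

Let \(g\in[g_A]\). If \(\mu_g\notin\mathcal U\), then \(J(g)<J(g_*)\) by
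Proposition~\ref{pr:far} and~\eqref{eq:Eu}. If \(\mu_g\in\mathcal U\), then
\(\int u_z\,\d\mu_g=0\) for some \(|z|<r\), and Proposition~\ref{pr:test}
together with~\eqref{eq:top} gives
\[
J(g)\le E(u_z)^{2/n}\le E(u)^{2/n}=J(g_*).
\]
So \(g_*\) is maximal, and~\eqref{eq:value} follows from~\eqref{eq:Eu}. In the
case of equality, \(z_2=0\), \(|z_1|^2=\sigma_\delta\), and \(g\) is a constant
multiple of \(|\d u_z|^2g_A\). The latter metric is a translate of \(g_*\). This
proves Theorem~\ref{th:nonflat}.\qed

\begin{remark}
The map \(u\) is given by quadratures. By~\eqref{eq:density}, its equations have
the three first integrals
\begin{gather*}
|\d u|^{n-2}(1+\theta')\cos^2\phi,\qquad|\d u|^{n-2}(t+\alpha')\sin^2\phi,\\
|\d u|^{n-2}\bigl((n-1)|\d u|^2-n(1+\delta-t^2)\sin^2\phi\bigr).
\end{gather*}
They express \((\phi')^2\) as an algebraic function of \(\sin^2\phi\). For
\(n=2\) they lead to the elliptic integrals of~\cite{Mor2026}.
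\end{remark}

\section{Discussion}\label{sec:disc}

\subsection{Comparison with dimension two}

For \(n=2\) one has \(\kappa=\frac13\), and the condition \(\beta(A)>\kappa\)
says that \(s\ge2\). On a two-torus this is the same as well-roundedness, so the
local and the global problems have the same answer. For \(n\ge3\),
well-roundedness, global maximality, and local maximality are three different
properties. In particular, letting \(\tau\to+\infty\) in
Theorem~\ref{th:global} produces strict local maximizers with arbitrarily small
\(\bar\lambda_1\).

\subsection{Remaining questions}

Theorem~\ref{th:local} does not decide the case \(\beta(A)=\kappa\). This case
does not occur for \(n=3\). For \(n=4\) it occurs only when \(s=2\) and the two
shortest vectors are orthogonal. Our proof of Theorem~\ref{th:global} does not
compute \(\tau_*\), and we do not know the maximal metrics for \(\tau>\tau_*\).
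By Proposition~\ref{pr:local}, they cannot bifurcate from the flat metric at
\(\tau_*\). Finally, suppose that \(\beta(A)>\kappa\), \(\dim V\le n-2\), and
\(A_{\tau_0}\) is not well-rounded. Inequality~\eqref{eq:compare} still shows
that the values \(\tau\ge\tau_0\) with \(g_{A_\tau}\) maximal form an interval,
but we do not decide when this interval is empty.

\begin{thebibliography}{ElSIR96}

\bibitem[CElS03]{CElS2003}
B.~Colbois and A.~El~Soufi,
\emph{Extremal eigenvalues of the Laplacian in a conformal class of metrics: the
`conformal spectrum'},
Ann. Global Anal. Geom. \textbf{24} (2003), 337--349.

\bibitem[ElSI86]{ElSI1986}
A.~El~Soufi and S.~Ilias,
\emph{Immersions minimales, premi\`ere valeur propre du laplacien et volume
conforme},
Math. Ann. \textbf{275} (1986), 257--267.

\bibitem[ElSI03]{ElSI2003}
A.~El~Soufi and S.~Ilias,
\emph{Extremal metrics for the first eigenvalue of the Laplacian in a conformal
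class},
Proc. Amer. Math. Soc. \textbf{131} (2003), 1611--1618.

\bibitem[ElSIR96]{ElSIR1996}
A.~El~Soufi, S.~Ilias, and A.~Ros,
\emph{Sur la premi\`ere valeur propre des tores},
S\'emin. Th\'eor. Spectr. G\'eom. \textbf{15} (1996--1997), 17--23.

\bibitem[Her70]{Her1970}
J.~Hersch,
\emph{Quatre propri\'et\'es isop\'erim\'etriques de membranes sph\'eriques
homog\`enes},
C. R. Acad. Sci. Paris S\'er. A-B \textbf{270} (1970), A1645--A1648.

\bibitem[Kar25]{Kar2025}
M.~Karpukhin, 2025, Theorem~1.1, as quoted in~\cite[sec.~1.1]{Mor2026}.

\bibitem[KM22]{KM2022}
M.~Karpukhin and A.~M\'etras,
\emph{Laplace and Steklov extremal metrics via \(n\)-harmonic maps},
J. Geom. Anal. \textbf{32} (2022), Paper No.~154.

\bibitem[LY82]{LY1982}
P.~Li and S.-T.~Yau,
\emph{A new conformal invariant and its applications to the Willmore conjecture
and the first eigenvalue of compact surfaces},
Invent. Math. \textbf{69} (1982), 269--291.

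\bibitem[LWX22]{LWX}
Y.~L\"u, P.~Wang, and Z.~Xie,
\emph{Classification of minimal immersions of conformally flat 3-tori and 4-tori
in spheres by the first eigenfunctions},
arXiv:2212.02368.

\bibitem[Mor26]{Mor2026}
E.~Morozov,
\emph{Rotationally symmetric critical metrics for Laplace eigenvalues on tori in
a conformal class},
arXiv:2601.19196.

\bibitem[Nar25]{Nar2025}
K.~Narita,
\emph{Second variation formula for the Laplace eigenvalue functional on closed
manifolds},
preprint, 2025.

\bibitem[Vin26]{Vin2026}
D.~Vinokurov,
\emph{Eigenvalue optimization in higher dimensions and \(p\)-harmonic maps},
arXiv:2601.17896.

\end{thebibliography}

\end{document}
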